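\documentclass[onecolumn,pra,amssymb,amsmath]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}
\title{Critical point and coexistence curve of the fully polarized Fermi gas
from its Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin-polarized fermions with a hard-core repulsion and an attraction
in the Kac limit, without approximating the energy levels. In $d=2$ we prove
that the gas--liquid transition at low temperature and negative chemical
potential sets in at the Kac parameter $2\pi\hbar^2/m$. Just above this
threshold the transition line ends at a critical point, which we locate with
power-law accuracy. The coexistence region is asymptotically a triangle in the
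density--temperature plane. Its tip is rounded by an explicit universal curve
with exponent $1/2$. In $d=3$ we show that, contrary to the Hartree--Fock
prediction, the p-wave scattering length does not fix the threshold.
\end{abstract}
\maketitle

\section{Introduction}

Whether a fluid condenses is decided by a competition between attraction and
whatever keeps its particles apart. For fermions in a single spin state the
second role is played mostly by the Pauli principle, since short-range forces
act only through weak p-wave collisions. In two dimensions the competition is
unusually close, because the Fermi pressure and the pressure due to a
mean-field attraction are both quadratic in the density. They cancel when the
integrated attraction $a$ equals $a_0=2\pi\hbar^2/m$ \cite{NP}. Near this value
the weak collisions determine the phase diagram.

My\'sliwy and Napi\'orkowski \cite{MN} studied this situation in a heuristic
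Hartree--Fock model, in which the p-wave scattering length enters through the
Born approximation. They found first-order transitions above a threshold value
of $a$. Their critical temperature follows a square-root law in $d=3$ and a law
involving the Lambert function in $d=2$.

On the rigorous side, Lieb's extension \cite{Lieb} of the Lebowitz--Penrose
theorem \cite{LP} reduces the problem to the purely repulsive gas. For that gas
Lauritsen and Seiringer found the leading correction to the pressure. Their
lower bound is uniform at low temperature \cite{LS1}. Their upper bound requires
a bounded fugacity, and they left its uniformity open \cite{LS2}. These results
do not reach the critical point, for two reasons. The critical fugacity diverges
as $a\to a_0$. Moreover, a critical point is governed by derivatives of the
pressure up to fourth order, which bounds on its value do not control.

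In this work we derive the phase diagram near the threshold in $d=2$ from the
many-body Hamiltonian, for any finite-range radial repulsion with a hard core.
Theorem~\ref{main} proves the Lambert law of Ref.~\cite{MN}, with a relative
error that is a power of $a-a_0$. It also gives the critical chemical potential,
the critical exponent and amplitude of the density jump, and the coexistence
curve down to $T=0$. To our knowledge none of these has been obtained from the
Hamiltonian before, and the shape of the curve is new even for the
Hartree--Fock model. In $d=3$ we show that the threshold of Ref.~\cite{MN} does
not hold for general potentials.

Section~\ref{mod} defines the system and its pressure. Section~\ref{thermo}
treats the repulsive gas, the equation of state, and then $d=3$ and $d=2$.
Section~\ref{last} collects the conclusions and their limits. The two
appendices prove the estimates on the repulsive gas.

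\section{The model}\label{mod}
\subsection{Preliminaries}

We set $\hbar^2/2m=k_B=1$, so that $a_0=4\pi$. The Hamiltonian acts on
antisymmetric functions and reads
\begin{equation}
H=-\sum_i\Delta_i+\sum_{i<k}\left[v_s(x_i-x_k)
+\gamma^dv_l\big(\gamma(x_i-x_k)\big)\right].
\end{equation}
The potential $v_s\ge0$ is radial, has finite range, and is infinite for
$|x|<r_0$, with some $r_0>0$. The potential $v_l\le0$ is radial, continuous and
compactly supported, with $\int v_l=-a<0$. The p-wave scattering length $b$ is
defined by
\begin{equation}\label{scat}
c_db^d=\inf\int\left(2|\nabla f|^2+v_sf^2\right)|x|^2\,d^dx,
\qquad c_2=8\pi,\quad c_3=24\pi,
\end{equation}
where $f\to1$ at infinity. In $d=2$ we write $B=2\pi b^2$, as in
Ref.~\cite{MN}. Positive constants $C,c$ may change from line to line. Outside
Sec.~\ref{three} they may depend on $v_s$.

\subsection{The pressure in the Kac limit}

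Let $f_s(T,n)$ be the free energy density of the gas with $v_l=0$, and let
$p(T,\nu)=\sup_n[\nu n-f_s]$ be its pressure at chemical potential $\nu$. The
pressure does not depend on the boundary conditions \cite{Rob}. Lieb's theorem
\cite{Lieb} states that, in the thermodynamic limit followed by $\gamma\to0$,
the free energy density of the full system is the convex envelope of
$f_s(T,n)-an^2/2$. Since $an^2/2=\max_u(un-u^2/2a)$, the pressure of the full
system at chemical potential $\mu$ is
\begin{equation}\label{kac}
P(T,\mu)=\max_\nu\left[p(T,\nu)-\frac{(\nu-\mu)^2}{2a}\right].
\end{equation}
This formula is exact. Quantities at $T=0$ are defined as limits.

\section{Thermodynamics}\label{thermo}
\subsection{Purely repulsive gas}

Let $d=2$. We measure temperature and chemical potentials in units of $a_0/B$,
densities in units of $1/B$, and pressures in units of $a_0/B^2$. The
dimensionless temperature is denoted by $t$. The ideal gas has
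\begin{equation}
p_0=t^2f_2(e^{\nu/t}),\qquad n_0=t\ln(1+e^{\nu/t}),\qquad
f_2(z)=-\mathrm{Li}_2(-z).
\end{equation}
Define the remainder $r$ by
\begin{equation}
p=p_0-n_0p_0+r .
\end{equation}

\begin{proposition}\label{rep}
There is $\kappa>0$ such that the following holds.

(a) If $\nu\ge-t$ and $E=\max(t,\nu)$ is small, then $|r|\le CE^{3+1/280}$.

(b) For small $t>0$ and $\nu\le t^{1-\kappa}$, the function $p$ is real
analytic in $(t,\nu)$. For $0\le\nu\le t^{1-\kappa}$,
\begin{equation}\label{der}
|\partial_t^i\partial_\nu^jr|\le t^{3+\kappa-i-j},\qquad i+j\le4 .
\end{equation}
For $\nu\le0$ one has $|\partial_\nu^2(p-p_0)|\le t^\kappa$.

(c) For each $\nu_1>0$ there is $c>0$ such that $p\le(\frac12-c)\nu^2$ for all
$\nu\ge\nu_1$ and all small $t$.
\end{proposition}

The lower bound on $r$ in (a) is known. The main theorem of Ref.~\cite{LS1},
which allows hard cores, gives
$r\ge-Cn_0p_0\,n_0^{1/5}|\ln n_0|^{8/7}$ for small $n_0$, uniformly in
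$e^{\nu/t}\ge e^{-1}$. Everything else is proved in the appendices. We take
$\kappa<1/280$ and make no attempt to optimize the exponents.

\subsection{Equation of state}

Equation~\eqref{kac} can be written as
\begin{equation}\label{Phi}
aP+\frac{\mu^2}{2}=-\min_\nu\,[\Phi(\nu)-\mu\nu],\qquad
\Phi(\nu)=\frac{\nu^2}{2}-a\,p(T,\nu).
\end{equation}
Each minimizer gives an equilibrium density $n=(\nu-\mu)/a$. The minimizers are
nondecreasing in $\mu$, and the density jumps exactly when there is more than
one. Where $p$ is smooth they solve the chemical potential equation
$\mu=\Phi'(\nu)$, with primes denoting $\nu$-derivatives. If $p$ is analytic and
the minimizer is unique with $\Phi''>0$, then $P$ is analytic by the implicit
function theorem. In the dimensionless variables the same formulas hold with $a$
replaced by $\bar a=a/a_0$.

\subsection{Polarized gas in $d=3$}\label{three}

In Ref.~\cite{MN} the transition in $d=3$ requires $a$ to exceed a fixed
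multiple of $b$. The critical density found there is $n_cb^3=1/32\pi$. This
corresponds to a Fermi momentum $k_F\approx0.84/b$, so the expansion in $k_Fb$
has no small parameter. The predicted threshold indeed fails.

\begin{proposition}
Let $d=3$. For every $b>0$ and every $a>0$ there is an admissible $v_s$ with
scattering length $b$ for which the system has a first-order transition at all
sufficiently low temperatures.
\end{proposition}

To prove this, take $0<\theta<1$. Let $v_s$ have a hard core of radius
$r_0=\theta R$, equal $\theta/R^2$ for $r_0\le|x|\le R$, and vanish beyond $R$.
Hardy's inequality $\int|x|^2|\nabla f|^2\ge\frac94\int(1-f)^2$ and a pointwise
minimization over $f$ give
\begin{equation}
24\pi b^3\ge\inf_f\int_{|x|<R}\left[\frac92(1-f)^2
+\frac{\theta|x|^2}{R^2}f^2\right]\ge c\,\theta R^3 .
\end{equation}
Now place one particle in each of the Dirichlet cubes of side $r_0$ centered on
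a cubic lattice of spacing $2r_0$. The density is $n_1=(2r_0)^{-3}$. The energy
per particle is at most $3\pi^2/r_0^2+Cn_1\theta R$, and hence
\begin{equation}
f_s(T,n_1)\le C\theta R\,n_1^2\le C\theta^{2/3}b\,n_1^2 .
\end{equation}
Choose $\theta$ so that $C\theta^{2/3}b<a/2$, and then choose $R$ to obtain the
prescribed $b$. The function $f_s-an^2/2$ vanishes at $n=0$ and is negative at
$n_1$. At low $T$ it is positive at some smaller density, because $f_s$ exceeds
the ideal free energy, which tends to a positive multiple of $n^{5/3}$. The
function is therefore not convex. Its convex envelope contains a straight
segment, which is a first-order transition.

\subsection{Polarized gas in $d=2$}

We return to the dimensionless variables and put $\eps=\bar a-1$. The lower
branch of the Lambert function is denoted by $W_{-1}$.

\begin{theorem}\label{main}
There are $t_1,\eps_1>0$, depending only on $v_s$, such that the following
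holds in the region $0\le t\le t_1$, $\mu<0$.

(i) If $\bar a\le1$, then $P$ is real analytic for $t>0$.

(ii) Let $0<\eps\le\eps_1$. For $t\ge\eps^{1+\kappa}$, the pressure is real
analytic except on a single curve $\mu=\mu_*(t)$, $t\le t_c$. For $t<t_c$ the
density jumps there from $n_g$ to $n_l$. The curve ends at a critical point
with
\begin{align}
t_c&=-\frac{\eps}{3W_{-1}(-\eps/e)}\,[1+O(\eps^\kappa)],\label{tc}\\
n_c&=\frac\eps3-t_c+O(\eps^{1+\kappa}),\label{nc}\\
\mu_c&=-\frac{\eps^2}{6}+\frac{\pi^2-9}{6}\,t_c^2+O(\eps^{2+\kappa}).\label{muc}
\end{align}

(iii) As $t\uparrow t_c$ at fixed $\eps$, one has
$n_l-n_g\sim A_\eps(1-t/t_c)^{1/2}$. As $\eps\to0$, the amplitude obeys
$A_\eps\sim2t_c[6\ln(1/3t_c)]^{1/2}$.

(iv) Let $\eps\to0$ with $\theta=\eps/3t-\ln(1/3t)>1$ fixed. Then
$n_{l,g}=t[\ln(1/3t)+u\pm w+o(1)]$, where $u$ and $w>0$ solve
\begin{equation}\label{cross}
e^{-u}=\frac{w^3}{3(w\cosh w-\sinh w)},\qquad
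\theta=u+e^{-u}\,\frac{\sinh w}{w}.
\end{equation}

(v) The jump is present for all $0\le t<t_c$. As $\eps\to0$, uniformly in
$s=t/t_c\in[0,1)$,
\begin{equation}\label{tri}
\frac{n_g}{\eps}=\frac s3+o(1),\qquad
\frac{n_l}{\eps}=\frac{3-s}{6}+o(1),\qquad
\frac{\mu_*}{\eps^2}=-\frac{(3-s)(1+s)}{24}+o(1).
\end{equation}
Any other density jump at $t<\eps^{1+\kappa}$ has size $o(\eps)$.
\end{theorem}

For the proof put $y=\nu/t$, $x=e^{-y}$ and $G=\nu^2/2+\pi^2t^2/6-p$. Up to a
constant,
\begin{equation}
\Phi=-\frac{\eps\nu^2}{2}+\bar aG,\qquad\text{so that}\qquad
\Phi''=\bar a\,(G''-\delta),\quad \delta=\frac{\eps}{1+\eps}.
\end{equation}
The identity $f_2(e^y)+f_2(e^{-y})=y^2/2+\pi^2/6$ gives
$G=t^2f_2(x)+p_0-p$. For $\nu\ge0$ this becomes
\begin{equation}\label{G}
G=t^2f_2(x)+\frac{\nu^3}{2}+\frac{\pi^2t^2\nu}{6}+t^3J(y)-r,
\end{equation}
where $J(y)=f_2(e^y)\ln(1+x)-yf_2(x)$. The function $J$ and each of its
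derivatives are $O((1+y)^2x)$.

\emph{Location of the minimizers.} Let $\eps_+=\max(\eps,0)$ and
$\nu_0=2t\ln(1/t)$. By Eq.~\eqref{G} and Proposition~\ref{rep}(a), we can fix a
small $\nu_1$ such that $\nu^3/3\le G\le\nu^3$ on $[\nu_0,\nu_1]$ for small $t$.
By part (c), $G\ge c\nu^2$ for $\nu\ge\nu_1$. Put
$\nu_*=\max(2\nu_0,4\eps_+)$. For $\mu\le0$ and $\nu>\nu_*$,
\begin{equation}
[\Phi(\nu)-\mu\nu]-[\Phi(\nu_0)-\mu\nu_0]
\ge-\frac{\eps_+\nu^2}{2}+\bar a\,[G(\nu)-\nu_0^3]>0,
\end{equation}
provided $t_1$ and $\eps_1$ are small. Thus all minimizers lie in
$\nu\le\nu_*$, and no dense phase competes with the dilute ones. If
$t\ge\eps_+^{1+\kappa}$, then $\nu_*\le t^{1-\kappa}$, so
Proposition~\ref{rep}(b) covers this whole half-line.

\emph{The critical point.} For $\nu\le0$ we have $p_0''\le1/2$, and hence
$G''\ge1/3$. For $0\le y\le t^{-\kappa}$, Eqs.~\eqref{der} and \eqref{G} give
\begin{equation}\label{G2}
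G''=\frac{x}{1+x}+3\nu+\rho,\qquad
|\rho|+t|\rho'|+t^2|\rho''|+t|\partial_t\rho|\le Ct^\kappa(x+t).
\end{equation}
In particular $G''>0$. This proves (i), since $\delta\le0$ in that case.

Differentiating Eq.~\eqref{G2}, we find
\begin{equation}
tG'''=3t-\frac{x}{(1+x)^2}+O(t^\kappa(x+t)).
\end{equation}
This is negative at $y=0$ and positive at $y=t^{-\kappa}$. It can vanish only if
$x=3t[1+O(t^\kappa)]$, and there $G''''=(3/t)[1+O(t^\kappa)]>0$. So $G''$ first
decreases and then increases. Its minimum is attained at
$\nu=t\ln(1/3t)+O(t^{1+\kappa})$, and the minimal value $m(t)$ satisfies
\begin{equation}\label{m}
m(t)=3t\left[1+\ln\frac1{3t}\right]+O(t^{1+\kappa}),\qquad
\frac{dm}{dt}=3\ln\frac1{3t}\,[1+o(1)].
\end{equation}
The second formula follows by evaluating $\partial_tG''$ at the minimum.
Therefore $m(t)=\delta$ has exactly one solution $t_c$.

The equation $3t[1+\ln(1/3t)]=\eps$ is solved by $3t=-\eps/W_{-1}(-\eps/e)$,
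which gives Eq.~\eqref{tc}. The position of the minimum at $t_c$ is
$\nu_c=\eps/3-t_c+O(\eps^{1+\kappa})$. Equation~\eqref{G} then yields
\begin{equation}
\mu_c=\Phi'(\nu_c)=-\eps\nu_c+\frac32\nu_c^2+\frac{\pi^2}{6}t_c^2-3t_c^2
+O(\eps^{2+\kappa}),
\end{equation}
and Eqs.~\eqref{nc} and \eqref{muc} follow.

For $t>t_c$ we have $\Phi''>0$ on $\nu\le\nu_*$. For
$\eps^{1+\kappa}\le t<t_c$, the function $\Phi''$ is negative on exactly one
interval $I\subset(0,\nu_*)$. By Eq.~\eqref{G2}, both $x$ and $3\nu$ are at most
$\eps[1+o(1)]$ on $I$. Hence on $I$
\begin{equation}\label{spin}
t\ln\frac1{2\eps}\le\nu\le\frac\eps3[1+o(1)],\qquad
\Phi'=-\eps\nu+\frac32\nu^2+O(t\eps)<0 .
\end{equation}
Also $\Phi'(-\infty)=-\infty$ and $\Phi'(\nu_*)>0$. The Maxwell construction
therefore gives exactly one $\mu_*(t)<0$ with two minimizers. For all other
$\mu<0$ the minimizer is unique and nondegenerate. At $t=t_c$ it is always
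unique, and it is degenerate only at $\mu_c$. This proves (ii).

\emph{Coexistence near the critical point.} At $(t_c,\nu_c)$ we have
$\Phi''=\Phi'''=0$, $\Phi''''>0$ and $\partial_t\Phi''>0$. Since $\Phi$ is
analytic, Taylor expansion shows that the two minimizers are separated
asymptotically by
\[
2\left[\frac{6\,(dm/dt)\,(t_c-t)}{G''''}\right]^{1/2}.
\]
Inserting the values found above gives (iii).

For (iv) write $\nu=t[\ln(1/3t)+z]$. Equation~\eqref{G2} shows that
$\Phi''/3t\to e^{-z}+z-\theta$, locally uniformly in $z$. The limit is negative
on exactly one interval. So $z^2/2-\theta z-e^{-z}$ has a unique pair of Maxwell
points $z=u\pm w$, and this pair is stable under small perturbations. Equal
values at these points, and equal areas between them, mean
\begin{equation}
e^{-u}\sinh w+w(u-\theta)=0,\qquad
e^{-u}\left(\cosh w-\frac{\sinh w}{w}\right)=\frac{w^2}{3}.
\end{equation}
These are Eqs.~\eqref{cross}. Finally $n=\nu+O(\eps^2)$ and $\eps^2=o(t)$, which
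proves (iv).

\emph{The whole coexistence curve.} It suffices to consider sequences
$\eps\to0$ along which $t/t_c\to s\in[0,1]$. Put $\nu=\eps\xi$ and
$\mu=\eps^2\hat\mu$, with $\hat\mu$ bounded. We must minimize
\[
\Xi=\eps^{-3}\left(-\eps\nu^2/2+\bar aG-\mu\nu\right)
\]
over $\xi\le\nu_*/\eps\le C$. For $\xi\ge0$, Eq.~\eqref{G} and
Proposition~\ref{rep}(a) give, uniformly,
\begin{equation}\label{Xi}
\Xi=\frac{\xi^3-\xi^2}{2}-\hat\mu\xi
+\frac{\bar at^2}{\eps^3}f_2(e^{-\eps\xi/t})+o(1).
\end{equation}
The term containing $f_2$ is nonnegative and decreasing in $\xi$. Since
$t_c\sim\eps/(3|\ln\eps|)$, it equals $\eps^{3\xi/s-1+o(1)}$ if $s>0$. It thus
diverges for $\xi<s/3$ and vanishes for $\xi>s/3$. If $s=0$, it vanishes for
every $\xi>0$.

For $\xi<0$ we use $G\ge t^2f_2(x)\ge\nu^2/2+\pi^2t^2/12$, which gives
\[
\Xi\ge\frac{\xi^2}{2\eps}-C|\xi|+\frac{\pi^2t^2}{12\eps^3}.
\]
Negative $\xi$ can therefore compete only if $s=0$ and $\xi\to0$, and then
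$\liminf\Xi\ge0$.

It follows that every limit of minimizers minimizes
$(\xi^3-\xi^2)/2-\hat\mu\xi$ on $\xi\ge s/3$. Up to a constant, this cubic is
\begin{equation}\label{cubic}
\frac12\left(\xi-\frac s3\right)\left(\xi-\frac{3-s}{6}\right)^2
-(\hat\mu-\hat\mu_*)\xi,\qquad \hat\mu_*=-\frac{(3-s)(1+s)}{24}.
\end{equation}
Let $s<1$. For $\hat\mu<\hat\mu_*$ the minimizer is $s/3$. For
$\hat\mu>\hat\mu_*$ it is unique, continuous in $\hat\mu$, and tends to
$(3-s)/6$ as $\hat\mu\downarrow\hat\mu_*$. At $\hat\mu_*$ these two points are
the only minimizers. For small $\eps$ the true minimizers must therefore pass
from a neighborhood of the first point to a neighborhood of the second, without
taking the values in between. They are monotone in $\mu$, so this happens in a
single jump, and every other jump at $s=0$ is $o(\eps)$.

If $s=1$, the jump exists by (ii). Equation~\eqref{spin} shows that $I/\eps$
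shrinks to the point $1/3$, so that $\mu_*/\eps^2\to-1/6$. The only minimizer of
the cubic \eqref{cubic} is then $1/3$. Since $n=\eps\xi+O(\eps^2)$, this proves
(v) and completes the proof.

Equation~\eqref{tri} describes a triangle with base $0\le n\le\eps/2$ at $t=0$
and apex $(\eps/3,t_c)$. The density jump is thus nearly linear in $t_c-t$,
except in a window of relative width $1/|\ln\eps|$ below $t_c$. In that window
Eq.~\eqref{cross} gives the crossover to the square-root law. For every fixed
$s>0$ the coexisting gas is itself degenerate, with
$n_g/t\sim|\ln\eps|$. At $t=0$ the jump leads to a self-bound liquid of density
about $\eps/2$.

\section{Summary}\label{last}

We have determined the gas--liquid phase diagram of two-dimensional polarized
fermions near the threshold $a=2\pi\hbar^2/m$, starting from the Hamiltonian and
working in the Kac limit. To the stated accuracy it depends on the repulsion
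only through $b$. The Lambert law of Ref.~\cite{MN} is asymptotically exact, and
the coexistence curve is a triangle with a universal rounded tip. In $d=3$ a
transition can occur for arbitrarily small $a/b$.

Theorem~\ref{main} concerns negative chemical potentials and low temperatures.
It does not address finite $\gamma$, or transitions such as freezing at
$\mu>0$. For $t<\eps^{1+\kappa}$ it locates the gas--liquid jump but does not
exclude weaker singularities. The critical behavior in $d=3$ remains open.

\appendix
\section{Analyticity of the pressure}

In both appendices $d=2$ and $\hbar^2/2m=1$, and lengths are rescaled so that
$\max(T,\nu)=1$. Then $\beta=1/T\ge1$ and $\nu\le1$, and the range $R$ of the
potential is a constant times $E^{1/2}$. We work in the Fock space over a large
torus $\Omega$. Unless stated otherwise the potential is the bounded truncation
$v=\min(v_s,M)$. Constants do not depend on $M$, $\Omega$, $\beta$ or $\nu$.

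Let $K$, $V$ and $N$ be the kinetic energy, the interaction and the particle
number. Put $h=-\Delta-\nu$, $H_0=K-\nu N$ and $Z_0=\Tr e^{-\beta H_0}$. Let
$W=\int W(y)dy$, where the $W(y)$ are translates of a bounded self-adjoint
operator that conserves $N$ and acts in the unit disc around $y$. Take
$\ell=\lceil C_0\beta^2\rceil$, and let the side of $\Omega$ be a multiple of
$\ell$. For complex $\eta,\zeta,\lambda$ define
\begin{equation}
Z=\Tr e^{-\beta[H_0+V+\eta(K+V)+\zeta N+\lambda W]},\qquad
\sigma=\beta\ell^2\left(R^{\kappa_0}+|\eta|+|\zeta|+|\lambda|\,\|W(0)\|\right).
\end{equation}

\begin{lemma}\label{ana}
There are $C_0,\kappa_0,c,C>0$ with the following property. Suppose that either
$\lambda=0$, or $v=0$ and $R=0$. If $\sigma\le c$, then $\ln(Z/Z_0)$ is analytic
in the parameters and $|\ln(Z/Z_0)|\le C\sigma|\Omega|/\ell^2$.
\end{lemma}

The usual fermionic expansions, see for instance Ref.~\cite{dRS}, need a weak
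potential. Here the smallness comes from antisymmetry. We extract it with
exponential weights of Agmon's type \cite{Agmon} and a local variant of the
nearest-neighbor inequality of Dyson and Lenard \cite{DL}.

\subsection{Three auxiliary bounds}

First, let $U$ be the evolution generated by $-\mathcal H(\tau)$ over
$0\le\tau\le\beta$, interrupted by operators of norm at most one. If
$\RE\mathcal H(\tau)\ge\mathcal H_-(\tau)$, then
\begin{equation}\label{tr}
|\Tr U|\le\exp\left(\frac1\beta\int_0^\beta
\ln\Tr e^{-\beta\mathcal H_-(\tau)}\,d\tau\right).
\end{equation}
To see this, let $E_1(\tau)\le E_2(\tau)\le\dots$ be the eigenvalues of
$\mathcal H_-(\tau)$. Differentiating the norm on the $k$th antisymmetric tensor
power shows that the product of the $k$ largest singular values of $U$ is at
most $\prod_{i\le k}e^{-\int E_i}$. By majorization,
$\Tr|U|\le\sum_ie^{-\int E_i}$. H\"older's inequality gives Eq.~\eqref{tr}.

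Second, let $0\le\vartheta\le1/2$ and $0\le\vartheta_1\le1$ be functions that
are constant on the unit squares of a fixed grid. Let $H_\vartheta$ be the
second quantization of $-\nabla\cdot(1-\vartheta)\nabla-\nu-\vartheta_1$. Then
\begin{equation}\label{one}
\ln\Tr e^{-\beta H_\vartheta}\le\ln Z_0+C\beta\int(\vartheta+\vartheta_1).
\end{equation}
By differentiation along $(s\vartheta,s\vartheta_1)$, $0\le s\le1$, it suffices
to bound the particle number and the kinetic energy in each unit square for
these free Gibbs states. Put
$D=-\nabla\cdot(1-s\vartheta)\nabla-s\vartheta_1+2\ge1$. The Fermi function is
at most $Ce^{-D}$, and the kernel of $e^{-D/2}$ is uniformly bounded by Nash's
estimate \cite{Davies}. This bounds the particle number. If $D\phi=E\phi$, then
testing against $\chi^2\phi$ with a cutoff $\chi$ gives
$\int\chi^2|\nabla\phi|^2\le CE\int_{\mathrm{supp}\chi}|\phi|^2$. Summing over
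eigenfunctions bounds the kinetic energy.

Third, for a unit square $S$ define the function on configurations
\begin{equation}
d_S=\min_{i<k}\left[|x_i-x_k|
+\tfrac14\,\mathrm{dist}\left(\tfrac{x_i+x_k}{2},S\right)\right].
\end{equation}
Let $K_{S'}$ be the kinetic energy in the concentric $9\times9$ square $S'$. On
antisymmetric functions,
\begin{equation}\label{hardy}
d_S^{-2}\,\mathbf 1(d_S<1)\le CK_{S'} .
\end{equation}
Call a pair at distance $\varrho$ \emph{good} if its bracket above is less than
one and the disc of radius $2\varrho$ around its midpoint contains at most $81$
other particles. Both members of a good pair lie in $S'$. If $d_S<1$, the
minimizing pair is good, because minimality forces the other particles in its
disc to be at least $\varrho/2$ apart.

Goodness is invariant under rotations of the pair about its midpoint, and the
wave function is odd under the rotation by $\pi$. Poincar\'e's inequality on the
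circle therefore bounds $\varrho^{-2}$ by the kinetic energy of the pair, on the
set where the pair is good. A particle belongs to at most $82$ good pairs, since
the disc of the longest one contains all its other partners. Summing over pairs
proves Eq.~\eqref{hardy}.

\subsection{Smallness of local perturbations}

Divide $\Omega$ into $\ell\times\ell$ blocks. Let $K_j$, $N_j$ and $W_j$ be the
integrals of the corresponding densities over block $j$. Let $V_j$ be the
interaction of the pairs with midpoint in that block. For a set $Y$ of blocks
put
\begin{equation}
H_Y=H_0+\sum_{j\in Y}\left[(1+\eta)V_j+U_j\right],\qquad
U_j=\eta K_j+\zeta N_j+\lambda W_j .
\end{equation}
Let $A$ be a product of creation and annihilation operators at given imaginary
times. Write $\langle A\rangle_Y$ for the time-ordered trace of
$e^{-\beta H_Y}A$, divided by $Z_0$. We claim that
\begin{equation}\label{small}
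\Big|\sum_{Y\subset X}(-1)^{|X\setminus Y|}\langle A\rangle_Y\Big|
\le(C\sigma)^{|X|}
\end{equation}
for every set $X$ of blocks, if the test functions in $A$ have norm at most one
and are supported at distance at least $5$ from $X$.

Cut the time circle into $\lceil\beta\rceil+1$ equal intervals, whose length
lies between $1/3$ and $1$. A \emph{cell} is a unit square times such an
interval. The sum in Eq.~\eqref{small} takes one difference for each block. We
telescope each difference by first switching on $U_j$, and then switching on the
interaction one cell at a time. In each resulting term, a block carries either a
difference in $U_j$, or a difference in the interaction $V_\alpha$ of one of its
at most $3\beta\ell^2$ cells $\alpha$. We call such a cell \emph{marked}.

A difference in $U_j$ is estimated by Cauchy's formula. We replace $U_j$ by
$s_jU_j$ with $|s_j|=c_1/\sigma$, where $c_1$ is a small constant, and gain a
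factor $C\sigma$. It remains to bound the trace by $C^{|X|}$, with an additional
factor $R^{\kappa_0}$ for each marked cell.

Give each marked cell an auxiliary spin with states $|0\rangle$ and $|1\rangle$.
Replace $V_\alpha$ by $V_\alpha\otimes|1\rangle\langle1|$, and put
$|\pm\rangle=(|1\rangle\pm|0\rangle)/\sqrt2$. The difference in $V_\alpha$ is
twice the amplitude for this spin to pass from $|+\rangle$ to $|-\rangle$. We
represent it by inserting $|+\rangle\langle+|$ at the start of the cell's time
interval and $|+\rangle\langle-|$ at its end, and tracing over the spin.

For the square $S$ of the cell define
\begin{equation}
\phi=-\kappa_0\ln\max\{R,\min(1,d_S)\},\qquad
\phi_{\max}=\kappa_0\ln(1/R).
\end{equation}
Let the weight $F_\alpha(\tau)$ grow linearly from $0$ to $\phi$ during the
preceding time interval. During the cell's own interval let it equal
$\phi\,|+\rangle\langle+|+\phi_{\max}|-\rangle\langle-|$, and let it vanish at
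all other times. Conjugate the evolution by $e^{F(\tau)}$, where
$F=\sum_\alpha F_\alpha$. This leaves the trace unchanged and has three effects.

(1) The first insertion is unchanged, while the second is multiplied by
$e^{-\phi_{\max}}=R^{\kappa_0}$. The operators in $A$ commute with $F$, which
depends only on the particles in the squares $S'$.

(2) Where $V_\alpha\ne0$ we have $\phi=\phi_{\max}$, so that $F_\alpha$ does not
act on the spin. All interaction terms therefore commute with $F$ and keep a
nonnegative real part. Recall that $\lambda=0$ whenever marked cells occur.

(3) Let $\eta(x)$ be the coefficient of the kinetic perturbation at $x$. The
real part of the conjugated kinetic energy is at least
$\sum_i\nabla_i^*(1-2|\eta(x_i)|)\nabla_i-2\sum_i|\nabla_iF|^2$. The generator
also acquires the term $-\partial_\tau F$. Both $\sum_i|\nabla_i\phi|^2$ and
$\phi$ are at most $C\kappa_0d_S^{-2}\mathbf1(d_S<1)$, and at most four of the
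squares $S'$ overlap. By Eq.~\eqref{hardy}, the terms containing $F$ are thus
bounded by $C\kappa_0\sum K_{S'}$. The sum runs over the cells whose weight is
active at time $\tau$.

For small $\kappa_0$ and $c_1$, the real part of the new generator is therefore
at least $H_{\vartheta(\tau)}-C|X|/\beta$, with $\vartheta\le1/2$,
$\vartheta_1\le1$ and
\[
\int_0^\beta d\tau\int(\vartheta+\vartheta_1)\le C|X|.
\]
Equations~\eqref{tr} and \eqref{one} bound the trace by $Z_0C^{|X|}$ times the
factors $R^{\kappa_0}$. Summing over the choices of marked cells proves
Eq.~\eqref{small}.

\subsection{Decoupling of distant regions}

The free propagator $\mathcal C=(\partial_\tau+h)^{-1}$ has the symbol
$e^{-\tau h}/(1+e^{-\beta h})$ for $0<\tau<\beta$. In the plane, for every order
$k$ of spatial derivative,
\begin{equation}\label{dec}
|\partial_x^k\mathcal C(\tau,x)|\le C_ke^{-c|x|/\beta},\qquad |x|\ge1 .
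\end{equation}
Indeed, for $\tau\le1$ we subtract the heat kernel $e^{-\tau h}$, which obeys
this bound. In all cases what remains is $\pm e^{-sh}/(1+e^{-\beta h})$ with
$1\le s\le\beta+1$. Shift the momentum by an imaginary vector of length
$c/\beta$. Then either $\beta|\mathrm{Im}\,h|\le\pi/2$ or $\RE h\ge2$, so that
$|1+e^{-\beta h}|\ge\frac12\max(1,|e^{-\beta h}|)$. The shifted symbol is
bounded by a fixed Gaussian, which gives Eq.~\eqref{dec}. On the torus we sum
over images.

Call two blocks adjacent if they touch, and let $X_1,\dots,X_n$ be the connected
components of $X$. Choose smooth cutoffs $\chi_i$ with bounded derivatives,
depending only on $X_i$. They equal one within distance $\ell/8$ of $X_i$ and
vanish beyond distance $\ell/4$. For $i\ne j$ their supports are disjoint, so
\begin{equation}
A_{ij}:=(\partial_\tau+h)\chi_i\mathcal C\chi_j(\partial_\tau+h)
=-[h,\chi_i]\,\mathcal C\,[h,\chi_j],\qquad
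\mathcal CA_{ij}\mathcal C=\chi_i\mathcal C\chi_j .
\end{equation}
The kernel of $A_{ij}$ is smooth in space and supported where $\nabla\chi_i$ and
$\nabla\chi_j$ do not vanish. Its trace norm at fixed times is bounded by a sum,
over pairs of unit squares, of finitely many derivatives. Taking $C_0$ large in
Eq.~\eqref{dec}, we obtain
\begin{equation}\label{u}
u_{ij}:=4\iint\left(\|A_{ij}(\tau,\tau')\|_1+\|A_{ji}(\tau,\tau')\|_1\right)
d\tau\,d\tau'\le\sum_{k\in X_i}\sum_{k'\in X_j}e^{-|k-k'|},
\end{equation}
where $|k-k'|$ is the maximum-norm distance in units of blocks.

Let $Y\subset X$. For each $i$ introduce an independent copy of the system with
Hamiltonian $H_{Y\cap X_i}$ and fields $\psi_i,\psi_i^*$. Introduce also a free
copy with fields $\psi_i',\psi_i'^*$. Put $\Psi_i=\psi_i+\mathrm i\psi_i'$ and
$\bar\Psi_i=\psi_i^*+\mathrm i\psi_i'^*$. With each copy normalized by $Z_0$,
\begin{equation}\label{copies}
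\langle1\rangle_Y=\Big\langle\exp\sum_{i\ne j}
(\bar\Psi_i,A_{ij}\Psi_j)\Big\rangle_{\text{copies}},
\end{equation}
where the bilinear form includes the time integrals.

To prove this, first replace the perturbation in each copy $i$ by a time-ordered
product of fields supported in $\{\chi_i=1\}$, and apply Wick's theorem. The
contraction of $\Psi_i$ with $\bar\Psi_i$ is $\mathcal C-\mathcal C=0$. Each
factor $(\bar\Psi_i,A_{ij}\Psi_j)$ must therefore join a field of product $i$ to
a field of product $j$. It does so with the propagator
$\mathcal CA_{ij}\mathcal C$, which equals $\mathcal C$ between these regions.
The two sides thus have the same Wick expansion.

By H\"older's inequality and Eq.~\eqref{u}, the exponential series converges
uniformly when the inserted operators stay bounded. Bounded even local operators
are strong limits of uniformly bounded even polynomials in the fields. So the
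identity extends to them, and by the Dyson series to bounded local
perturbations. For $\eta,\zeta\ge0$ and real $\lambda$ we truncate the spectra
of $V_j,K_j,N_j$ and remove the truncation by monotone convergence of forms.
Analytic continuation in the parameters then gives Eq.~\eqref{copies}.

\subsection{Summation}

By inclusion and exclusion,
\[
Z/Z_0=\sum_X\sum_{Y\subset X}(-1)^{|X\setminus Y|}\langle1\rangle_Y .
\]
Insert Eq.~\eqref{copies} and write the exponential as
$\prod_{i<j}[1+(e^{\mathcal E_{ij}}-1)]$, where $\mathcal E_{ij}$ contains the
two terms coupling $i$ and $j$. Expand the product into graphs on the components
$X_i$. Different copies are independent, so each term factorizes over the
connected parts of its graph. Hence $Z/Z_0$ is the partition function of a gas
of disjoint, mutually nonadjacent sets $\Pi$ of blocks, with activities
$z(\Pi)$.

Expand each $A_{ij}(\tau,\tau')$ in singular vectors, and apply
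Eq.~\eqref{small} in each copy. In the free copies we use it with $X$ empty.
This gives
\begin{equation}
|z(\Pi)|\le(C\sigma)^{|\Pi|}\sum_{\text{connected graphs}}\ \prod_{ij}
(e^{u_{ij}}-1)
\le(C\sigma)^{|\Pi|}e^{\sum u_{ij}}\sum_{\text{trees}}\ \prod_{ij}u_{ij},
\end{equation}
where the graphs and trees are on the components of $\Pi$. By Eq.~\eqref{u},
$\sum u_{ij}\le C|\Pi|$. Add a spanning tree of adjacent blocks within each
component. Then $|z(\Pi)|$ is at most $(C\sigma)^{|\Pi|}$ times the sum over
trees on the blocks of $\Pi$, with edge weights $e^{-|k-k'|}$. Cayley's formula
now gives, for each block $k$ and small $\sigma$,
\begin{equation}
\sum_{\Pi\ni k}|z(\Pi)|e^{|\Pi|}
\le\sum_{n\ge1}\frac{n^{n-2}}{(n-1)!}(C\sigma)^n\le C'\sigma .
\end{equation}
A block touches nine blocks, itself included. Once $C'\sigma\le1/9$, the
Koteck\'y--Preiss criterion \cite{KP} applies. It gives an analytic logarithm
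bounded by $\sum_\Pi|z(\Pi)|e^{|\Pi|}$, which proves Lemma~\ref{ana}.

\section{Proof of Proposition~\ref{rep}}

In the present units, part (a) requires the upper bound
\begin{equation}\label{goal}
p\le p_0-Bn_0p_0+CR^2/q,\qquad q=R^{-1/140}.
\end{equation}
Truncating $v_s$ raises the pressure, and the scattering length of
$\min(v_s,M)$ increases to $b$ as $M\to\infty$. It therefore suffices to treat
bounded $v$, with its own $b$ and $B$. We use the p-wave correlation function of
Ref.~\cite{LS2} and a completion of squares in the spirit of Ref.~\cite{GHNS}.
The control of the Gibbs state by its excess free energy follows an idea of
Ref.~\cite{Sei}.

\subsection{An operator inequality}

Let $g_1$ be the Fourier transform of a smooth radial probability density with
compact support, and put $g=1-(1-g_1^2)^{300}$. Then $0\le g\le1$ and
$1-g(k)=O(|k|^{600})$. Split the field as $\psi_x=\psi_x^<+\psi_x^>$, where the
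mode $k$ enters $\psi^<$ with the factor $g(k/q)$. Let $K^>$ and $N^>$ be the
kinetic energy and number formed with $\psi^>$. With summation over $j=1,2$, put
\begin{equation}
O_j(y)=(\partial_j\psi_y^<)\psi_y^<,\qquad W(y)=O_j(y)^*O_j(y).
\end{equation}
For large $q$ these operators act in the unit disc around $y$, and
$\|O_j\|\le Cq^3$. We claim that
\begin{equation}\label{dyson}
V+(1-q^{-1})K^>+N^>\ge(1-C/q)BW-CR^2q^{-1}(N+|\Omega|).
\end{equation}

Let $f$ be the minimizer in Eq.~\eqref{scat}. It satisfies $0\le f\le1$ and
equals $1-b^2/|x|^2$ for $|x|\ge R$. The functions $\varphi_j=x_jf$ solve
$(-2\Delta+v)\varphi_j=0$. Let $\omega_j$ be $x_j(1-f)$ times a smooth radial
cutoff that falls from one to zero between $|x|=q^2$ and $|x|=2q^2$. Then
$-2\Delta\omega_j=v\varphi_j+e_j$, with $\|e_j\|_2\le CR^2q^{-4}$. Integration
by parts gives
\begin{equation}\label{ids}
\int x_kv\varphi_j=2B\delta_{jk},\qquad
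\int(2\nabla\omega_j\cdot\nabla\omega_k+v\varphi_j\varphi_k)
=2B[1+O(R^2)]\delta_{jk}.
\end{equation}
We also have $\|\nabla\omega_j\|_1\le CR^2|\ln R|$. This follows from the
Schwarz inequality for $|x|<R$ and from the explicit form outside.

Define $T_x=\int\omega_j(x-y)\psi_y^*O_j(y)dy$. Completing two squares, we get
\begin{align}
V&\ge\iint v\left[\RE\,(\psi_x\psi_y)^*\varphi_jO_j
-\tfrac12\varphi_j\varphi_kO_j^*O_k\right]dx\,dy,\\
(1-q^{-1})K^>&\ge\int\left[2\RE\,(\nabla\psi_x^>)^*\cdot\nabla T_x
-(1-q^{-1})^{-1}\nabla T_x^*\cdot\nabla T_x\right]dx .
\end{align}
Here $v$ and $\varphi_j$ are evaluated at $x-y$, and $O_j$ at $y$. By the
equation for $\omega_j$, the two cross terms add up to
\begin{equation}\label{crossterms}
\RE\iint\left[v\varphi_j\,(\psi_x^<\psi_y)^*
-e_j\,(\psi_x^>\psi_y)^*\right]O_j\,dx\,dy .
\end{equation}
Since $v\varphi_j$ is odd, Taylor's formula and Eq.~\eqref{ids} show that
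$\int v\varphi_j\psi_x^<dx=2B\partial_j\psi_y^<$, up to an operator of norm at
most $CR^4q^4$. Write $\psi_y=\psi_y^<+\psi_y^>$ in the main term. In a
normalized state $\Theta$, the expression \eqref{crossterms} then differs from
$2BW$ by at most
\begin{equation}
C\int\left[R^2q^5\|\psi_y^>\Theta\|
+(R^4q^7+R^2q^{-1})\|\psi_y\Theta\|\right]dy .
\end{equation}
This is bounded by the expectation of $N^>+CR^2q^{-1}(N+|\Omega|)$.

In $\int\nabla T_x^*\cdot\nabla T_x$ we use
$\psi_y\psi_{y'}^*=\delta(y-y')-\psi_{y'}^*\psi_y$. The second term contributes
at most $Cq^6\|\nabla\omega\|_1^2N\le CR^2q^{-1}N$, because annihilation
operators commute with the bounded operators $O_j$. By Eq.~\eqref{ids}, the
first term combines with the quadratic term from $V$ to give $-[1+O(1/q)]BW$.
This proves Eq.~\eqref{dyson}.

\subsection{States close to the Fermi sea}

Let $\mathcal F(\Gamma)=\langle H_0\rangle_\Gamma-TS(\Gamma)$, and let
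$\Gamma_0$ be its minimizer. Suppose that $\nu$ lies in a compact subset of
$(0,\infty)$ and that
$\mathcal F(\Gamma)\le\mathcal F(\Gamma_0)+s^2|\Omega|$, with $s$ and $T$ small.
Let $\mathcal X$ be the expectation of $H_0$ minus its lowest eigenvalue. Then
$\mathcal X-TS\le s^2|\Omega|$. For large $\Omega$ we also have
\[
\mathcal X/2-TS\ge-T\sum_k\ln\left(1+e^{-\beta|k^2-\nu|/2}\right)
\ge-CT^2|\Omega|.
\]
Thus $\mathcal X\le C(T+s)^2|\Omega|$. At most $C(T+s)|\Omega|$ modes have
$|k^2-\nu|\le T+s$. The mean number of particles outside the Fermi sea plus
holes inside it is therefore at most $C(T+s)|\Omega|$.

Consider a product of four field operators with test functions
$u_1,\dots,u_4$, averaged over translations. Put it in normal order relative to
the Fermi sea. Every nonconstant term has an annihilator of particles or holes
on the right, or a creator on the left. By the Schwarz inequality, the
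expectation in $\Gamma$ differs from that in the Fermi sea by at most
\begin{equation}\label{sea}
C(T+s)^{1/2}\prod_{i=1}^4\left(\|u_i\|_2+\|\hat u_i\|_\infty\right).
\end{equation}

\subsection{The three estimates}

\emph{Part (a).} Let $\Gamma$ be the interacting Gibbs state. We may assume
$p_0-p\le2Bn_0p_0$, since otherwise Eq.~\eqref{goal} already holds. As $V\ge0$,
this implies $\mathcal F(\Gamma)\le\mathcal F(\Gamma_0)+CR^2|\Omega|$ for large
$\Omega$. Convexity in $\nu$ and $0\le p\le p_0$ give
$\langle N\rangle_\Gamma\le C|\Omega|$.

The operator $H_0-(1-q^{-1})K^>-N^>$ describes free fermions. Their dispersion
is $k^2-\nu+O(q^{-298})$ for $|k|\le q^{3/4}$ and exceeds $k^2/2q$ for larger
$|k|$. Their pressure is therefore at most $p_0+CR^2/q$. By Eq.~\eqref{dyson}
and the Gibbs variational principle, Eq.~\eqref{goal} follows once we show
\begin{equation}\label{Wlow}
\langle W\rangle_\Gamma\ge(n_0p_0-C/q)|\Omega| .
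\end{equation}
In $d=2$ the ideal kinetic energy density equals $p_0$. Wick's theorem thus
gives $\langle W\rangle_{\Gamma_0}=[n_0p_0+O(q^{-2})]|\Omega|$.

If $\beta\le R^{-1/10}$, we apply Lemma~\ref{ana} with $v=0$, together with
Cauchy's estimate in $\lambda$. For $0<\lambda\le c\beta^{-5}q^{-6}$,
\begin{equation}
\mathcal F(\Gamma)+\lambda\langle W\rangle_\Gamma
\ge-T\ln\Tr e^{-\beta(H_0+\lambda W)}
\ge\mathcal F(\Gamma_0)+\lambda\langle W\rangle_{\Gamma_0}
-C\lambda^2\beta^5q^{12}|\Omega| .
\end{equation}
The choice $\lambda=R$ gives Eq.~\eqref{Wlow} with room to spare.

If $\beta>R^{-1/10}$, then $\nu=1$. By Eq.~\eqref{sea},
$\langle W\rangle_\Gamma/|\Omega|$ lies within $Cq^6R^{1/20}=C/q$ of its
Fermi-sea value. That value is $n_0p_0+O(T^2+q^{-2})$, so Eq.~\eqref{Wlow} holds
again. Undoing the rescaling proves (a).

\emph{Part (b).} Let $\beta^5R^{\kappa_0}$ be small and take $\lambda=0$ in
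Lemma~\ref{ana}. Then $Z$ is the partition function at inverse temperature
$\beta(1+\eta)$ and chemical potential $(\nu-\zeta)/(1+\eta)$. The bounds are
uniform in $M$ and $\Omega$, so Vitali's theorem lets us take $M\to\infty$ and
then $|\Omega|\to\infty$. Hence $p$ is analytic. For $|\nu|\le1$ it is bounded
by $C$ in a complex polydisc of radius $c\beta^{-6}$ around $(T,\nu)$. The same
is true of $r=p-p_0+Bn_0p_0$.

Let $\nu\ge0$. On the real points of the polydisc, $|r|\le CR^{2+1/140}$ by (a).
Cauchy's estimate bounds the derivatives of a fixed large order $k$ by
$C_k\beta^{6k}$. The Landau--Kolmogorov interpolation inequality then bounds all
derivatives of order at most four by $C\beta^{24}R^{2+1/280}$. In the units of
the main text this gives
\begin{equation}
|\partial_t^i\partial_\nu^jr|\le Ct^{3-i-j}(E/t)^{27}E^{1/560}.
\end{equation}
For $\nu\le t^{1-\kappa}$ we have $E/t\le t^{-\kappa}$. If $\kappa$ is small
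enough, both the hypothesis of Lemma~\ref{ana} and Eq.~\eqref{der} follow.

For $\nu\le0$ we have $\beta=1$. The lemma gives $|p-p_0|\le CR^{\kappa_0}$ on
the real $\nu$-axis, and a bound $C$ on complex discs of fixed radius. The same
interpolation yields the last claim of (b).

\emph{Part (c).} Here we use the original units and the untruncated potential.
The hard core bounds the density, so $p\le p_0(T,0)+C\nu$ for $\nu\ge0$. This
proves the claim for large $\nu$.

For $\nu$ in a compact subset of $(0,\infty)$, choose smooth orthonormal
functions $u_1,u_2$ supported in a disc of diameter $r_0$. The product of their
occupation numbers vanishes in the Gibbs state, and so do its translates. In the
Fermi sea its expectation is the Gram determinant of $\hat u_1,\hat u_2$
restricted to the Fermi disc. This determinant is bounded away from zero,
because these functions are entire and linearly independent. By
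Eq.~\eqref{sea}, with $s^2$ slightly larger than $p_0-p$, we conclude that
$p_0-p\ge c$ for small $T$. In the units of the main text
$p_0\le\nu^2/2+\pi^2t^2/6$, and (c) follows.

\end{document}
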